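# Ropelength-critical knots are dense in every knot type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantarella, Ellis, Fu and Mastin proved that every symmetric link type contains a strongly ropelength-critical curve. We prove that, when the symmetry group is finite and acts freely on the link, such curves are uniformly dense in the symmetric link type and their ropelengths are unbounded. Hence every knot type has infinitely many critical values of ropelength. In particular, there are ropelength-critical unknots other than the round circle.

## 1. Introduction

The *thickness* Thi of a link is its reach, and its *ropelength* is Len/Thi. A *variation* ξ is the initial velocity of a smooth family of C² diffeomorphisms of ℝ³, and δ_ξ denotes the one-sided derivative along it. Following [CFKS], a link is *strongly critical* if there is ϵ > 0 such that δ_ξLen = −1 implies δ_ξThi ≤ −ϵ. For G ⊂ O(3), the *symmetric link type* [L]_G consists of the links isotopic to L through G-invariant links.

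### Previous results

Every link type contains a ropelength minimizer [CKS]. The main theorem of [CEFM] gives one strongly critical curve in each symmetric link type. From it, that paper obtains two critical configurations of each nontrivial torus knot, four of an untwisted double of 6₁, and non-minimizing critical configurations of some split links. It asks for non-minimizing critical *knots*. It also leaves open whether there is a critical unknot other than the round circle, for which there is numerical evidence [PPS].

Related work concerns obstructions to isotopy at fixed length and thickness. These are known for links with several components [CH, KK, AH], for the Gehring problem [B], and for unknots in a different model with thinner tubes [A]. See [O] for the status in 2026. To my knowledge, no non-round critical unknot was known, and no knot type was known to have infinitely many critical values.

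### New results

**Theorem.** *Let G ⊂ O(3) be a finite group, possibly trivial, acting freely on a smooth G-invariant link L, and let η > 0. There is c > 0 such that, for every sufficiently large real R, there is a piecewise analytic link Γ_R ∈ [L]_G with the following properties.*

1. *Thi(Γ_R) = 1 and Len(Γ_R) = cR + O(1).*
2. *δ_ξLen ≥ Len · δ_ξThi for every variation ξ, symmetric or not. In particular, Γ_R is strongly critical.*
3. *Some homeomorphism L → R⁻¹Γ_R moves every point by less than η.*

Criticality is invariant under scaling, so trivial G gives the following.

**Corollary.** *In every tame knot or link type, including the unknot, strongly critical configurations are C⁰-dense and their ropelengths are unbounded.*

This answers both questions above. For finite G preserving an orientation of L, the action is automatically free unless a component lies in a mirror plane of G. Non-free actions are not treated here. I do not claim that the curves Γ_R are local minima, and the theorem does not decide whether a physically locked unknot exists.

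### Method

Rope coiled at its curvature limit can carry compression, and straight rope carries tension. We design a framework of rods and cables in equilibrium along L and realize it exactly in rope, with one self-contact at each vertex. The coils are the supercoiled helices of [CFKS]; compare Sussmann's helicoidal arcs [S]. Gluing periodic solutions along a balanced graph is inspired by Kapouleas's construction of constant mean curvature surfaces [K].

We use two known facts about a C^{1,1} link.

**(T1)** [CKS, Lemma 1; CFKS, §2] The thickness is the smaller of the infimal radius of curvature and half the length of the shortest chord normal to the link at both ends.

**(T2)** [CFKS; see CEFM, §2] If Thi = 1, then δ_ξThi is the minimum of the following quantities:

- ½u·(ξ(q) − ξ(p)), over doubly normal chords q − p = 2u with |u| = 1;
- the first variation of the radius, over unit circles in the closure of the set of osculating circles.

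## 2. A sufficient condition for criticality

Let γ be an arc parametrized by arclength, with tangent T. Call it *free*, with constant *force* V and continuous *moment* m(s), in either of two cases. Either it is straight, with m = 0 and V = T, or m ≠ 0 in its interior and

$$T'=\frac{m\times T}{|m|},\qquad m'=V\times T,\qquad m\cdot T=0,\qquad |m|+V\cdot T=1. \tag{1}$$

In the second case the curvature is 1, and m = |m|B in the Frenet frame (T, N, B). The two differential equations preserve the two constraints. The quantities m + γ×V and m·V are constant. Reversing the orientation changes the signs of T, V and m.

The next lemma is a case of the balance criterion of [CFKS].

**Lemma 1.** *Let Γ be a link of thickness 1 made of finitely many free arcs, with m continuous. Suppose the jumps of V occur in pairs, at the ends of doubly normal chords q − p = 2u with |u| = 1. Suppose they equal Fu at p and −Fu at q, with F > 0. Then δ_ξLen ≥ Len · δ_ξThi for every ξ.*

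*Proof.* Where the curvature κ equals 1, we have δ_ξκ = N·ξ″ − 2T·ξ′. Equations (1) give (1 − 2|m|)T − (m×T)′ = V. Since |m|N = m×T is continuous, integration by parts gives

$$\delta_\xi \mathrm{Len}+\int |m|\,\delta_\xi\kappa\,ds=\int V\cdot\xi'\,ds=\sum F\,u\cdot(\xi(q)-\xi(p)).$$

By (T2), δ_ξLen ≥ (2ΣF + ∫|m|) δ_ξThi. Taking ξ(x) = x in the displayed identity shows that 2ΣF + ∫|m| = Len. ∎

## 3. Coils

Consider a solution of (1) with V = −vt, where |t| = 1 and v > 1, and with *torque* μ = m·t ≠ 0. It exists for all s, because |m| ≥ |μ|. Reversing the orientation preserves μ, and reflecting changes its sign.

The conservation law provides a line parallel to t, the *axis*, such that m = μt + vγ×t when the origin lies on it. Let ρ be the distance to the axis, and put

$$\varepsilon=1/v,\qquad \nu=|\mu|/v,\qquad \zeta=T\cdot t=\cos\chi,\qquad y=\varepsilon|m|=\varepsilon+\zeta .$$

Since B·t = μ/|m| and the torsion is vμ/|m|², we have

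$$y^2=\nu^2+\rho^2,\qquad \zeta'^2=1-\zeta^2-\frac{\nu^2}{y^2},\qquad \zeta''=-\zeta+\frac{\nu^2}{y^3}. \tag{2}$$

Thus χ′² = 1 − ν²/w², where w(χ) = (ε + cos χ) sin χ. The function w is positive on (0, χ*), where cos χ* = −ε, and has a single critical point there.

When 0 < ν < max w, we call the solution a *coil*. Then χ oscillates between the two simple roots χ₋ < χ₊ of w = ν. The points where ζ is minimal are the *nodes*. At a node, m lies in the span of t and T. Hence a coil is determined by its oriented axis, v, μ, the height of one node, and the azimuth of T at that node.

Let S be the arclength between consecutive nodes. The coil is invariant under the screw motion about its axis with advance A and angle Θ, where for μ > 0

$$A=2\int_{\chi_-}^{\chi_+}\frac{w\cos\chi\,d\chi}{\sqrt{w^2-\nu^2}},\qquad \Theta=2\int_{\chi_-}^{\chi_+}\frac{\nu\,d\chi}{\sin\chi\,\sqrt{w^2-\nu^2}}. \tag{3}$$

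For μ < 0, the sign of Θ changes. The functions S, A and Θ are analytic in (v, μ).

A *meander* is a planar C¹ chain of unit semicircles with consecutive diameters on a line, lying on alternate sides of that line.

**Lemma 2.** *Let v → ∞ with μ in a compact subset of ℝ∖{0}, and measure s from a node.*

*(a) S = π + O(ε). On bounded intervals, each of y, ζ and ρ equals |sin s| + O(ε). Up to rigid motions, the coils converge locally in C¹ to a meander.*

*(b) A ≥ 2 + ν² log(1/ε) − O(ε²). In particular, (A − 2)/ε² → +∞.*

*Proof.* (a) By (2), (y²)″ + 4y² = 2 − 2ε² + 6εy, with y(0) = O(ε) and y′(0) = 0. So for |s| ≤ 2,

$$y^2=\sin^2 s+O(\varepsilon s^2+\varepsilon^2),\qquad (y^2)'=\sin 2s+O(\varepsilon).$$

The estimates follow from this and periodicity. The curvature bound gives subsequential C¹ limits. Any limit has axial speed |sin s| and distance |sin s| from the axis. Having unit speed, it has no angular motion off the axis. Being C¹, it is therefore a meander.

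(b) Let ζ₁ and y₁ be the maxima of ζ and y, and let ζ₀ = max(0, min ζ). Then 1 − ζ₁² = O(ε²) and ζ₀ = O(ε). Write ζ′² = g² − D, where

$$g=\sqrt{\zeta_1^2-\zeta^2}\le1,\qquad D=\nu^2(y^{-2}-y_1^{-2})\ge0 .$$

Then 1/|ζ′| ≥ 1/g + D/2. By (a), the set where ζ < 0 contributes O(ε²) to A = ∫₀^S ζ ds. Hence

$$\frac A2\ \ge\ \int_{\zeta_0}^{\zeta_1}\Big(\frac{\zeta}{g}+\frac{\nu^2\zeta}{2(\zeta+\varepsilon)^2}\Big)d\zeta-O(\varepsilon^2)=1+\frac{\nu^2}{2}\log\frac1\varepsilon-O(\varepsilon^2).\qquad∎$$

The next lemma will let us match the phases of long coils. Let

$$\sigma=\frac{A_v\Theta_\mu-A_\mu\Theta_v}{A\,\Theta_\mu}.$$

This is the derivative of log A with respect to v along a level curve of Θ.

**Lemma 3.** *For fixed v > 1, the function Θ_μ has isolated zeros, and σ is not constant on any interval of μ.*

*Proof.* We may assume μ > 0 and use the coordinates (ε, ν), which changes σ by a nonzero factor depending only on ε. By analyticity it suffices to study ν → 0. Put Λ = log(1/ν).

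If h is analytic near 0 and w₀ is small, the substitution w = ν cosh u gives

$$\int_\nu^{w_0}\frac{h(w)\,dw}{\sqrt{w^2-\nu^2}}=(\text{analytic in }\nu)+\frac{\Lambda}{\pi}\int_0^\pi h(\nu\cos\theta)\,d\theta ,$$

with analytic dependence on parameters. For h = 1/w, the integral is ν⁻¹arccos(ν/w₀).

Apply this at both ends of the integrals (3), using w as the variable. Near χ = 0 the functions h are odd, with a simple pole in the case of Θ, so no logarithm arises. Near χ*, we have h = −w d(sin χ)/dw for A, and h = |dχ/dw|/sin χ for Θ. We obtain

$$A=a+\nu^2a_1\Lambda,\qquad \Theta=b+\nu b_1\Lambda ,$$

where a, a₁, b, b₁ are analytic in (ε, ν) near ν = 0. At ν = 0,

$$a=2(1-\varepsilon^2)^{1/2},\qquad a_1=-\frac{d^2\sin\chi}{dw^2}\Big|_{\chi^*}=\frac{1+2\varepsilon^2}{(1-\varepsilon^2)^{5/2}},\qquad b_1=\frac{2}{(1-\varepsilon^2)^{3/2}} .$$

In particular Θ_ν ≢ 0.

Suppose that for some fixed ε we have A_εΘ_ν − A_νΘ_ε = σ₀AΘ_ν with σ₀ constant. Both sides are polynomials in Λ with analytic coefficients, so their coefficients agree. The coefficient of ν⁰Λ gives σ₀ = ∂_ε log a at ν = 0. The coefficient of ν²Λ² gives σ₀ = ∂_ε log(a₁/b₁²) there. But a₁/(ab₁²) = (1 + 2ε²)/8 has nonzero derivative, a contradiction. ∎

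## 4. Joints

Fix a centre X, unit vectors t and d that are nearly perpendicular, a large v, and an angle β with 0 < |β| < π/2. Put

$$n=\frac{vt-d}{|vt-d|},\qquad p=X+n .$$

Project −d to n^⊥, normalize it, and rotate it through β about n. Call the result T₀. The *strand* with these data has three consecutive pieces:

1. a ray arriving from infinity with tangent −d;
2. a unit circular arc, turning through s₀ = ∠(−d, T₀) and ending at the *contact point* p with tangent T₀;
3. a half-infinite coil with V = −vt.

The first two pieces form the *tail*. The tail is free with V = −d, and m = (1 − cos s)B on the arc. The coil starts with the same T and m. This is consistent with (1), because the jump of V is

$$d-vt=-|vt-d|\,n\ \perp\ T_0. \tag{4}$$

The torque is μ = tan(s₀/2)(T₀×d)·t. When 1/v = 0 and d ⊥ t, it equals

$$\mu(\beta)=\operatorname{sgn}(\beta)(1-\cos\beta),$$

which has nonzero derivative. Near such data we may therefore use (t, v, d, μ) as smooth parameters for the strand. Since y(p) = O(ε), Lemma 2 puts p within arclength O(ε) of a node of the complete coil.

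A *joint* is a pair of strands with the same centre such that

$$d_1+d_2-v_1t_1-v_2t_2=0. \tag{5}$$

Then n₂ = −n₁, so p₁p₂ is a doubly normal chord of length 2. By (4), the jumps of V are as required in Lemma 1.

A *model* is limiting data with vᵢ = ∞, t₁ = −t₂ = e, dᵢ ⊥ e, 0 < |βᵢ| ≤ π/4 and μᵢ = μ(βᵢ). Its coils are meanders. We use two types of model.

- **Rim type:** ∠(d₁, d₂) = 2α with 0 < α < π/8, and |βᵢ| < α/2.
- **Hub type:** d₁ = d₂ = d and β₁ + β₂ ≠ 0. Here we put k = sgn(β₁ + β₂) e×d.

A joint is *close* to a model if its data 1/vᵢ, tᵢ, dᵢ, μᵢ are close to those of the model. For hub type we also require that d₁ ≠ d₂ and that (d₁ − d₂)/|d₁ − d₂| is close to k.

**Lemma 4.** *Every joint sufficiently close to a given model has the following properties.*

*(J1) Two points at distance less than 2 lie on the same strand, at arclength less than π from each other.*

*(J2) The plane X + span(d₁, d₂) separates the two strands and is at distance at least ½ from each.*

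*(J3) For each strand, some linear functional is positive on t, on −d, and on every forward chord of its tail or coil that subtends arclength between ⅛ and ¼.*

We call the joints in these open neighbourhoods of the models *good*.

*Proof.* Consider a sequence of joints converging to the model, and regard e as vertical. A unit normal e′ to span(d₁, d₂) converges to e. The model strands lie in the half-spaces ±(x − X)·e ≥ 1. The actual rays are perpendicular to e′, and each coil stays within distance 2 of its axis. Together with Lemma 2(a), this proves (J2).

For (J3), the chords of the coil have t-component at least some fixed c₀ > 0. The chords of the tail have t-component o(1) and (−d)-component at least 1/16. So the inner product with t − c₀d works.

Suppose now that each joint in the sequence has a pair of points violating (J1).

*Pairs escaping to infinity.* Such a pair lies on one coil, or on the two rays in hub type. On one coil, the screw symmetry moves it back to a bounded region. On the two rays, the difference of the points has e′-component 2 + o(1). Its component along the orthogonal unit vector (d₁ − d₂)/|d₁ − d₂| is smallest at the endpoints of the rays, where it tends to |μ₁ + μ₂| > 0. So the distance eventually exceeds 2.

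We may thus assume that the pairs converge to a pair in the model at distance at most 2.

*The limit pair.* We claim that it is {p₁, p₂} or the two ends of one semicircle.

Points on different strands must lie on the tails and have the same horizontal projection. In rim type, the projected tails lie in sectors meeting only at X. In hub type, they are graphs over the coordinate x ≥ 0 along d. Their inclinations θ satisfy sin θ = sgn(β)(sin|β| − x)₊, with β = β₁ and β = −β₂ respectively. So they too meet only at X. In both types, the tangents at p₁ and p₂ are not parallel.

Now take two points on one strand, at arclength at least π from each other.

- If both are on the tail, their distance is at least π/√2 > 2.
- Suppose one is p + c on the tail, at arclength a > 0 from p, and the other is at arclength b ∈ (0, π] on the first semicircle. Their squared distance is |c|² − 2 sin b (c·T₀) + 2 − 2cos b. Here c·T₀ < 0. Also |c|² ≥ 2 + 2cos b, by the curvature bound if a ≤ π and by the previous case otherwise. The distance exceeds 2.
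- Suppose they are on consecutive semicircles, at arclengths a and b from the common end. Their squared distance is (sin a + sin b)² + (2 − cos a − cos b)². As a + b ≥ π, this is at least 4, with equality only for the ends of a semicircle.
- In all remaining cases their heights differ by more than 2.

This proves the claim. We now exclude both possibilities.

*Pairs near {p₁, p₂}.* On a fixed neighbourhood of pᵢ in its strand, nᵢ·N ≥ −o(1). On the tail this holds because the plane of the arc becomes horizontal. On the coil, nᵢ·N = ζ′ + O(ε), and ζ′ = o(1) at pᵢ by continuity of N. If the nearby node comes after pᵢ, then ζ″ > 0 between them by (2). After the node, ζ′ ≥ 0 for half a period.

Take points at small signed arclengths a₁, a₂ from p₁, p₂. Their difference has n₁-component at least 2 − o(a₁² + a₂²). Because the limiting tangents are not parallel, its orthogonal component has squared length at least a fixed positive multiple of a₁² + a₂². So their distance is at least 2.

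*Pairs near the ends of a semicircle.* Parametrize the strand so that the two relevant nodes of the complete coil are at 0 and S. The points are γ(a) and γ(S + b), where ω = |a| + |b| → 0. Since their arclength distance is at least π, we have b ≥ a − O(ε).

By Lemma 2(a), their separation perpendicular to the axis is |a + b| + o(ω) + O(ε). Their axial separation is at least

$$A+\tfrac12 b|b|-\tfrac12 a_+^2-o(\omega^2)-O(\varepsilon\omega+\varepsilon^2).$$

This remains true if γ(a) lies on the tail, since t·T₀ = O(ε) and t·N = o(1) there. The squared distance is therefore at least

$$A^2+Q(a,b)-o(\omega^2)-O(\varepsilon\omega+\varepsilon^2),\qquad Q=(a+b)^2+2b|b|-2a_+^2 .$$

The homogeneous function Q is positive on {b ≥ a}∖{0}, as one checks in the three cases 0 ≤ a, a < 0 ≤ b and b < 0. So Q ≥ c₁ω² − O(εω + ε²) at our points, with c₁ > 0. The squared distance is thus at least A² − O(ε²), which exceeds 4 by Lemma 2(b). ∎

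## 5. Gluing along a truss

A *truss* is a finite graph embedded in ℝ³ with straight edges, each called a *rod* or a *cable*. Every vertex meets two rods and two cables, matched into two rod–cable pairs called *corners*. Each rod r carries a force v_r and a torque μ_r. Each corner then has data (t, v, d, μ), where t and d point from the vertex along its rod and its cable.

We require (5) at every vertex. Equivalently, the vertex positions x form a critical point of

$$E(x)=\sum_{\text{cables}}\ell_c(x)-\sum_{\text{rods}}v_r\,\ell_r(x),$$

where ℓ denotes edge length. Let H be the Hessian of E, and let J be the differential of x ↦ (ℓ_r(x))_r.

A displacement ẋ is *trivial* if it is an infinitesimal rigid motion on each connected component. The truss is *nondegenerate* if Hẋ = 0 and Jẋ = 0 together imply that ẋ is trivial. It is a *G-truss* if G acts freely on its underlying set and preserves its structure, with μ_{gr} = det(g)μ_r.

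**Proposition 5.** *Take a nondegenerate G-truss with vertex positions x⁰ whose joints are all good. After an arbitrarily small change of the torques, the following holds for all large R.*

*There is a G-invariant link Γ_R satisfying the hypotheses of Lemma 1, with Len(Γ_R) = cR + O(1). It consists of one truncated good joint for each vertex j, connected along the edges of the truss. That joint is centred at Rx⁰_j + O(1), and its data are within O(1/R) of those of the truss.*

*Proof.* Put h = 1/R, and let Y be the orthogonal complement of the trivial displacements at x⁰. Our unknowns are equivariant x ∈ x⁰ + Y, v and μ, near the given values. We centre the strands of vertex j at Rx_j.

*Step 1: aligning the strands.* Treat the direction of each edge as a further unknown, used with opposite signs at its two ends. Each corner then defines a strand, whether or not (5) holds. The line of its ray and the axis of its coil are offset from the centre by vectors depending smoothly on the corner's data.

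The two lines belonging to an edge jk coincide if its direction is the normalization of x_k − x_j + h(o_k − o_j), where o_j and o_k are the relevant offsets. At h = 0 these equations give the directions explicitly. By the implicit function theorem, they determine the directions as smooth equivariant functions of (x, v, μ, h).

*Step 2: the residual forces.* Let f_j be the left side of (5) at vertex j, so that f = −∇E when h = 0. On each connected component,

$$\sum f_j=0,\qquad \sum x_j\times f_j=0. \tag{6}$$

The first identity is clear. For the second, (4) shows that a corner centred at X contributes X×(d − vt) = p×(d − vt). This is the jump of m + γ×V along its strand. That vector equals −z×d on the tail, for any z on the line of the ray. It equals μt − vz×t on the coil, for any z on the axis. These expressions cancel between the two ends of each edge.

Let π_Y be the orthogonal projection onto Y. By (6), for x near x⁰, the equation π_Y f = 0 implies f = 0.

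*Step 3: the phases.* For a rod r, orient its two coils the same way, and on each take the node nearest its contact point. Let Z_r be the axial distance between these nodes. Let ψ_r be a smooth local lift of the difference of the azimuths of their tangents. The function hZ_r is smooth up to h = 0, where it equals ℓ_r(x).

The two complete coils coincide if Z_r/A_r is an integer and (Z_r/A_r)Θ_r − ψ_r ∈ 2πℤ. Taking one rod from each G-orbit, define

$$\Phi_h(x,v,\mu)=\Big(\pi_Y f,\ \Big(\frac{hZ_r}{A_r}\Big)_r,\ \Big(\frac{hZ_r\Theta_r}{2\pi A_r}-\frac{h\psi_r}{2\pi}\Big)_r\Big).$$

This is a map between spaces of equal dimension. We need its first entry to vanish and all its other entries to lie in hℤ.

*Step 4: solving the equations.* Suppose Θ_μ ≠ 0 on each rod. For a vector in the kernel of dΦ₀, the equations dΘ_r = 0 determine its μ-components from its v-components, and

$$H\dot x=J^{\mathsf T}\dot v,\qquad J\dot x=D\dot v,\qquad D=\operatorname{diag}(\ell_r\sigma_r).$$

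The determinant of this square system is a polynomial in the entries of D, one for each orbit. It is nonzero at D = iI. Indeed, for a complex solution the real number $\dot x^*H\dot x$ equals $-i|\dot v|^2$. So $\dot v=0$, and nondegeneracy gives ẋ = 0.

The matrices H and J do not depend on the torques. By Lemma 3, arbitrarily small changes of the torques make the entries of D range independently over open sets. We can therefore make dΦ₀ invertible while keeping all joints good.

The inverse function theorem now applies uniformly for small h. There is a target of the required form within O(h) of the value of Φ₀ at the base point. Its preimage under Φ_h is within O(h) of the base point. For these data the strands join to form a closed G-invariant curve Γ_R. Its length is cR + O(1), where c = Σℓ_c + Σℓ_rS_r/A_r.

*Step 5: thickness.* Each arc between consecutive contact points stays within O(1) of the corresponding edge of the dilated truss. So for large R, two points at distance less than 2 are both near one vertex or both along one edge. In either case they lie on the strands of a single joint.

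By (J1), they are joined by an arc of length s < π. The curvature bound gives (γ(s) − γ(0))·T(0) ≥ sin s > 0. Hence Γ_R is embedded and has no doubly normal chord shorter than 2. By (T1), its thickness is 1. ∎

## 6. A truss along L

We choose, in this order, a small angle α, a large integer M divisible by 4, a fine polygon inscribed in L, and a small number τ. The scale R is chosen last.

### 6.1. Wheels

A *wheel* on a segment consists of:

- the segment itself, a rod whose ends are the *hubs*;
- a *rim* of rods, forming a regular M-gon in the bisecting plane, centred on the segment;
- a cable from each rim vertex to each hub, making angle α with the plane of the rim.

The wheel is in equilibrium with force M sin α in the segment and force cos α / sin(π/M) in each rim rod.

Assign the rim edges alternately to the two hubs. A rim edge and its hub span a triangle, called a *petal*. Each cable bounds exactly one petal. At a rim vertex, match each rod with the cable of its own petal. The *pull* of a petal is the sum of the two unit vectors pointing from its apex along its cables.

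### 6.2. Ordering the petals at a hub

First consider two wheels on consecutive segments of a vertical line with upward direction e, one a translate of the other. At their common hub there are M/2 descending petals and M/2 ascending petals. Each family consists of opposite pairs.

We will split this hub into M vertices, one for each petal, joined in a chain by M − 1 *short rods*. Given an ordering of the petals, equilibrium requires the j-th short rod to carry the force vector F_j = P_j + Q_j. Here P_j is (M sin α)e plus the pulls of the descending petals among the first j. The vector Q_j is the sum of the pulls of the ascending petals among the first j. Let C_j be the cone spanned by the cable directions of the j-th petal.

**Lemma 6.** *For fixed α < π/8 and large M, there is an ordering with the following properties.*

*(a) Each F_j has horizontal part of length at most 4 and vertical part at least (M sin α)/4.*

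*(b) The vectors P_j×Q_j positively span ℝ³.*

*(c) For j < k, we have C_j ∩ C_k = {0}, and C_j − C_k contains no nonzero vector within 5° of e.*

*Proof.* Let θ ∈ [0°, 90°] be the angle between the horizontal part of a petal's pull and a fixed horizontal line. List the petals in four groups, keeping opposite petals consecutive:

1. descending petals with θ ≤ 60°;
2. ascending petals with θ ≤ 30°;
3. the other descending petals;
4. the other ascending petals.

Make two adjustments. First, order the first three pairs of group 2 so that the horizontal pulls of their first members positively span the horizontal plane. Second, interleave the last two pairs bᵢ, bᵢ′ of group 2 with the first two pairs aᵢ, aᵢ′ of group 3, as

$$a_1,\ b_1,\ a_1',\ b_1',\ a_2,\ b_2,\ a_2',\ b_2'.$$

Label them so that the cross product of the horizontal pulls of aᵢ and bᵢ points up for i = 1 and down for i = 2.

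At most two pairs are incomplete at any time. Up to bounded errors, the vertical part of F_j runs linearly through 1, ⅓, ⅔, ⅓, 1 times M sin α. This gives (a).

The first adjustment yields horizontal vectors P_j×Q_j that positively span the horizontal plane. The second yields vectors with vertical components of both signs. This gives (b).

Distinct cones clearly meet only at 0. The cones of one family lie on the graph of a 1-Lipschitz function over the horizontal plane, which proves (c) within a family. If j descends and k ascends, no vector of C_j − C_k has positive height. If j ascends and k descends, they belong to groups 2 and 3, so vectors in the two cones have azimuths at least 20° apart. For such vectors with horizontal lengths ρ_j and ρ_k, the difference has horizontal length at least (ρ_j + ρ_k) sin 10° and height at most ρ_j + ρ_k. Since sin 10° > tan 5°, (c) follows. ∎

Properties (b) and (c) persist under small perturbations.

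### 6.3. Choosing the constants

Call the chain of segments and short rods the *axle*. Give its rods the torques μ(β), with |β| = π/4 on the segments and with |β| alternating between π/6 and π/4 along the short rods. Since M is even, adjacent axle rods have different |β|. Give the rim rods the torques μ(β) with |β| = α/3. The signs of all these angles are arbitrary.

At an axle vertex, match the two cables with the two rods so that d₁ − d₂ has the sign required for hub type.

Up to isometry, only finitely many hub models occur. Fix α < π/8 so small that all joints within 2α of these models are good. As M → ∞, all rod forces tend to infinity and the directions of the F_j tend to e. So for large M the data at every axle vertex are good. The data at the rim vertices converge to rim models, so they are good too. Fix such an M, with all F_j within 1° of e.

Since G acts freely, L/G is a union of circles. Hence L has a G-invariant orientation. It also has a smooth G-invariant unit normal field, because a plane bundle over a circle has a nowhere zero section.

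Inscribe a G-invariant polygon in L, with vertices equally spaced along each component. Put a wheel on each edge. Rotate it so that the normal field at the rear hub, projected to the rim plane, points to the midpoint of a rim edge assigned to the front hub.

As the mesh tends to zero, every pair of consecutive wheels converges, after rescaling, to the configuration of §6.2. Choose the orderings and signs on orbit representatives and transport them by G, multiplying signs by det g. For a sufficiently fine polygon:

- the convex hulls of the wheels are disjoint except at common hubs;
- the wheels are as small as we wish, and G acts freely on their union;
- all joint data are good, and Lemma 6(b),(c) hold at every hub.

Fix such a polygon. So far the short rods have length zero.

### 6.4. Opening the hubs

**Proposition 7.** *Arbitrarily near this collapsed configuration there is a nondegenerate G-truss with good joints. Its petals meet one another only at shared rim vertices, and meet the axle only at their apexes.*

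*Proof.* Call the segments and the rim rods *long*, and let ℓ⁰_r be their present lengths. Use the variables z = (x, (v_r)_{long}, (F_j)_{short}) and real parameters λ_j. Set

$$\mathcal L(z,\lambda)=\sum_{\text{cables}}\ell_c-\sum_{\text{long}}v_r(\ell_r-\ell_r^0)-\sum_{\text{short}}\big(F_j\cdot\Delta_jx-\lambda_j|F_j|\big),$$

where Δ_jx is the forward edge vector of the short rod j. This function is smooth near the collapsed configuration (z₀, 0). Its critical points in z are the equilibria with ℓ_r = ℓ⁰_r and Δ_jx = λ_jF_j/|F_j|.

Let 𝒵 be the set of configurations near z₀ obtained by moving each wheel rigidly while keeping the wheels joined at their hubs. In these configurations P_j turns with the preceding wheel and Q_j with the following wheel. The set 𝒵 is a manifold: the condition that a polygon close up is a submersion when its edges are not all parallel. Every point of 𝒵 is critical for 𝓛(·, 0).

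*Claim 1. The kernel of the Hessian of 𝓛(·, 0) at z₀ is the tangent space of 𝒵.*

For a kernel vector, ẋ is constant on each collapsed hub and preserves the long rod lengths to first order. Fix a wheel, and subtract a rigid motion so that ẋ vanishes at its two hubs. Let uᵢ be the displacements of its rim vertices, ū their mean, and l the length of its cables.

The two cables at rim vertex i, with directions d and d′, contribute the matrix

$$K_i=(2I-dd^{\mathsf T}-d'd'^{\mathsf T})/l$$

to the Hessian. It is positive definite and satisfies u·Kᵢu ≤ (2/l)|u|². Equality holds only for u tangent to the circle through the rim vertices. The ratio of force to length in a rim rod is 1/(2l sin²(π/M)).

Test the linearized equilibrium equations at the rim vertices against constant vectors, and then against (uᵢ). The variations of the rod forces drop out, and we get

$$\sum K_iu_i=0,\qquad \sum u_i\cdot K_iu_i=\frac{\sum|u_{i+1}-u_i|^2}{2l\sin^2(\pi/M)}\ \ge\ \frac2l\sum|u_i-\bar u|^2 .$$

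The last step is the discrete Wirtinger inequality. On the other hand, using ΣKᵢuᵢ = 0,

$$\frac2l\sum|u_i-\bar u|^2\ \ge\ \sum(u_i-\bar u)\cdot K_i(u_i-\bar u)=\sum u_i\cdot K_iu_i+\sum\bar u\cdot K_i\bar u .$$

So ū = 0 and every uᵢ is tangent to the circle. Since the rim lengths are preserved, (uᵢ) is a rotation about the segment.

Thus ẋ is rigid on each wheel. After subtracting a tangent vector of 𝒵, we may assume ẋ = 0. Equilibrium then gives $\dot v_r=0$ on the rims. Summing over each hub shows that $\dot v_r t_r$ is the same vector for all the forward-oriented segments of a component. These segments are not all parallel, so that vector is zero. Finally, the variations of the F_j vanish one after another. This proves Claim 1.

Next consider a tangent vector of 𝒵. If the wheels before and after a hub have angular velocities Ω₋ and Ω₊, then at that hub

$$d|F_j|=\frac{(\Omega_--\Omega_+)\cdot(P_j\times Q_j)}{|F_j|}.$$

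Lemma 6(b) therefore gives the following.

*Claim 2. There are G-invariant numbers κ⁰_j > 0 such that Σκ⁰_j d|F_j| vanishes on the tangent space of 𝒵 at z₀. A vector in that space annihilated by every d|F_j| is trivial.*

*Existence.* Let Y be the orthogonal complement of the trivial displacements at z₀. Restrict 𝓛 to the slice where x differs from its initial value by an element of Y, and further to equivariant z and λ. Critical points of the restriction are critical for 𝓛. Indeed, 𝓛 is invariant under rigid motions of each component, and its gradient at an equivariant point is equivariant (symmetric criticality [P]).

By Claim 1, the part 𝒵′ of 𝒵 in this restricted space is a nondegenerate critical manifold. Solving the equations normal to 𝒵′ by the implicit function theorem leaves a smooth reduced function on 𝒵′,

$$W(\,\cdot\,,\lambda)=\text{const}+\sum\lambda_j|F_j|+O(|\lambda|^2),$$

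whose critical points give critical points of 𝓛. Put λ = τκ. The covector τ⁻¹dW(z₀, τκ) extends smoothly to τ = 0, where it equals Σκ_j d|F_j|. By Claim 2, this vanishes at κ⁰ and is a submersion in κ. So for small τ > 0 it has a zero κ(τ), with κ(τ) → κ⁰. We obtain equivariant equilibria z_τ → z₀ whose short rods have positive length. Their joints are good by continuity.

*Nondegeneracy.* By Claims 1 and 2, at z₀ no nonzero vector with ẋ ∈ Y is annihilated both by the Hessian of 𝓛 and by all the d|F_j|. This is an open condition, so it also holds at z_τ.

Suppose Hẋ = 0 and Jẋ = 0 at z_τ. Subtract a trivial displacement so that ẋ ∈ Y. Set $\dot v_r=0$ and $\dot F_j=|F_j|\,\Delta_j\dot x/\lambda_j$. The resulting vector is annihilated by the Hessian and by all the d|F_j|. Hence ẋ = 0.

*Embeddedness.* Away from the hubs, the assertions about petals follow by continuity. At a shared rim vertex, this uses that the two petals span cones meeting only at that vertex.

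Near a hub, all axle edges point within 5° of the local direction e. So the axle is embedded there and meets each petal only at its apex. If petals j < k met, the difference x_k − x_j of their apexes would lie in C_j − C_k. This contradicts Lemma 6(c). ∎

## 7. Proof of the theorem

Apply Proposition 5 to the truss of Proposition 7. With Lemma 1, this gives assertions 1 and 2.

The curve Γ_R follows the axle, making one excursion around a petal at each axle vertex. The wheels can be taken arbitrarily small, so assertion 3 holds for large R.

It remains to show that Γ_R ∈ [L]_G. Each move below is performed equivariantly. The corners it creates can be rounded equivariantly, since the action is free.

**Straightening.** Divide each arc between consecutive contact points into equal pieces of length between ⅛ and ¼. Because Γ_R has thickness 1, the linear homotopy to the resulting inscribed polygon is an isotopy.

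Next move the vertices of each such arc linearly to equally spaced points on the chord joining its two contact points. By periodicity of the coils, every point moves by O(1). Each arc stays monotone along its edge, and different arcs can meet only within O(1) of a joint.

Near a joint, the chord directions differ from the vectors tᵢ and dᵢ by O(1/R). So (J3) keeps each strand monotone, hence embedded, and (J2) keeps the two strands apart. Thus Γ_R is isotopic to the polygon Π whose vertices are its contact points.

**Removing the petals.** Each petal corresponds to a path p⁻, q, q′, p⁺ in Π. Here p⁻ and p⁺ are the two contact points at its apex, and q and q′ are its own contact points at its two rim vertices. Two triangle moves, across p⁻qq′ and then across p⁻q′p⁺, replace this path by the segment p⁻p⁺. We check that nothing obstructs them.

- Outside bounded neighbourhoods of the petal's three joints, Proposition 7 keeps these triangles away from the rest of Π and from the triangles of the other petals.
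- Near a rim joint, the plane in (J2) separates the triangles of the two petals that meet there.
- Near the apex, the triangles lie, up to a tilt of O(1/R), in the slab between the planes through p⁻ and p⁺ parallel to the petal. By (J2), this slab has width at least 1, and the two axle edges leave it transversally on opposite sides. In particular, the edge q′p⁺ meets the first triangle only at q′.

So all the petals can be removed simultaneously.

**The remaining polygon.** After scaling by 1/R, the remaining polygon lies in a thin tubular neighbourhood of L and goes once around each component. All its edges, including the segments p⁻p⁺, make a small angle with the nearby tangent of L. Normal projection onto L is therefore an equivariant homeomorphism, and sliding along the normal segments completes the isotopy. ∎
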